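# Hajir's conjecture on generalized Laguerre polynomials has at most finitely many exceptions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For integers $n\ge1$ and $r\ge0$ put
$$L_n^{\langle r\rangle}(x)=\sum_{j=0}^n\binom{n-j+r}{n-j}\frac{x^j}{j!}.$$
Up to constant factors, this is the generalized Laguerre polynomial $L_n^{(-1-n-r)}$, and also the numerator of the $[n/r]$ Padé approximant to $e^x$. Hajir [Ha] conjectured that it is always irreducible over $\mathbb Q$, with Galois group containing $A_n$. His main theorem proves this when $n$ exceeds a bound of size about $e^{r!}$.

To my knowledge, the best previous results are these.

* **Large $n$.** The conjecture holds for $n>\exp\big(r(1+1.2762/\log r)\big)$, by Jindal, Laishram and Sarma [JLS]. This covers $r$ up to about $\log n$.
* **Small $r$.** After work of Schur, Hajir, Sell, and Nair–Shorey, it is known for $r\le60$ [JLS]. Irreducibility is known for $r\le 88$ [NS].
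* **The diagonal.** It holds for $r=n$, by Filaseta–Trifonov [FT] and Grosswald [Gr].
* **Fixed $n$.** It holds for $n\le4$ [Ha]. For each $n\ge5$ it holds when $r$ exceeds an ineffective bound depending on $n$, by Hajir and Wong [HW].

We remove every condition relating $n$ and $r$.

**Theorem 1.** *There is an effectively computable absolute constant $N_0$ such that, whenever $n+r\ge N_0$, the polynomial $L_n^{\langle r\rangle}$ is irreducible over $\mathbb Q$ and its Galois group contains $A_n$.*

Thus the conjecture holds for all but finitely many pairs $(n,r)$. In every large degree it holds for **all** $r\ge0$. We do not compute $N_0$, and the remaining finite set of pairs is not settled here.

For large $n$ the proof has four ranges, where $K,\theta,C$ are absolute constants.

| Range of $\lambda=\log(n+r)$ | Method | Section |
|---|---|---|
| $\lambda\le K\log n$ | a Wronskian identity and a ramified prime | 3, 7 |
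| $K\log n\le\lambda\le n^{1-\theta}$ | an energy inequality over all places | 8 |
| $n^{1-\theta}\le\lambda\le n^{C}$ | simultaneous linear forms in logarithms | 9 |
| $\lambda>n^{C}$ | Runge's method | 5 |

The middle ranges also use the fact that, for every $r$, all factors have degree at least a fixed power of $n$. This is proved in Section 6.

The use of Newton polygons with Jordan's theorem follows Schur, Coleman and Hajir. The comparison of real and $p$-adic sizes of a resultant in Section 3 is in the spirit of recent work on Legendre and Jacobi polynomials [De, ND].

## 2. Notation and quoted results

Assume $n\ge3$. Put $N=n+r$, $\lambda=\log N$ and $(a)_j=a(a+1)\cdots(a+j-1)$. We work with
$$f(x)=n!\,L_n^{\langle r\rangle}(x)=\sum_{j=0}^nc_jx^{n-j},\qquad c_j=\binom nj(r+1)_j,$$
whose Galois group we call $G$. Then
$$\frac{c_{j+1}}{c_j}=\frac{(n-j)(r+j+1)}{j+1},\tag{1}$$
and hence
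$$xf''-(N+x)f'+nf=0.\tag{2}$$
A *factor* means a nonconstant monic divisor of $f$ in $\mathbb Z[x]$. For each prime $p$ we fix an extension of $v_p$ to $\overline{\mathbb Q}$. All implied constants are effective.

**(A) Newton polygons.** The valuations of the roots of $f$ are the slopes of the lower convex hull of the points $(j,v_p(c_j))$. The denominator of $v_p(\alpha)$ divides the size of the inertia orbit of $\alpha$. So it divides $|G|$ and is at most $\deg\alpha$.

**(B) Erdős's observation.** Take some of $k$ consecutive positive integers and delete one with largest $v_p$. The valuations of the others sum to at most $v_p((k-1)!)$. Consequently, the $k$-smooth part of a product of $k$ consecutive positive integers $\le X$ is at most $k!\,X^{\pi(k)}$.

**(C) Permutation groups.** A subgroup of $S_n$ contains $A_n$ in each of these cases:

1. it is transitive and its order is divisible by a prime in $(n/2,n-2)$ (Jordan);
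2. it is primitive of order at least $50n^{\sqrt n}$ [Ma];
3. it is 6-transitive [Ca].

The last two statements use the classification of finite simple groups.

**(D) Primes** [In]. For large $x$ and $x^{0.63}\le y\le x$, we have $\pi(x)-\pi(x-y)\gg y/\log x$.

**(E) Exponential sums.** Write $\mathbf e(x)=e^{2\pi ix}$. By van der Corput's estimate [GK, Theorem 2.9], for each $\epsilon>0$ there is $\epsilon'>0$ such that
$$\sum_{a\in I}\mathbf e(Y/a^\kappa)\ll_\epsilon A^{1-\epsilon'}$$
for $\kappa\in\{1,2\}$, intervals $I\subset[A,2A]$, and $A^\epsilon\le|Y|/A^\kappa\le A^{1/\epsilon}$.

By the Erdős–Turán and Koksma inequalities [KN], the unnormalized discrepancy of $x_1,\dots,x_M$ modulo 1, and also $|\sum_j(\{x_j\}-\frac12)|$, are
$$\ll \frac MT+\sum_{1\le\ell\le T}\frac1\ell\Big|\sum_j\mathbf e(\ell x_j)\Big|\qquad(T\ge1).$$

**(F) Simultaneous linear forms in logarithms** (Loxton [Lo, Theorem 4]). Let $\operatorname{ht}$ denote logarithmic height. Let $\gamma_1,\dots,\gamma_l$ be multiplicatively independent positive rationals, and put $\Omega=\prod_j\max(3,\operatorname{ht}\gamma_j)$. Let $(b_{ij})$ be a rational $s\times l$ matrix of rank $s$, with numerators and denominators bounded by $B\ge4$. Then, with $C(l)$ effective,
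$$\max_i\Big|\sum_jb_{ij}\log\gamma_j\Big|>\exp\big(-C(l)(\Omega\log\Omega)^{1/s}\log(B\Omega)\big).$$

## 3. A first bound for the degree of a factor

Put $\epsilon_p=1/(p-1)$ for $p\le n$, and $\epsilon_p=0$ for $p>n$.

**Lemma 2.** *The roots of $f$ are simple. For distinct roots $\alpha,\beta$,*
$$\tfrac12\le|\alpha|\le2N^2,\quad \operatorname{Re}\alpha\ge-N,\quad|\alpha-\beta|\gg N^{-2},\quad v_p(\alpha-\beta)\le v_p(\alpha)+\epsilon_p.$$

*Proof.* The ratios (1) lie in $[1,N^2]$, which gives the bounds for $|\alpha|$. Simplicity follows from (2), since $\alpha\ne0$.

By (2), $2\sum_{\beta\ne\alpha}(\alpha-\beta)^{-1}=1+N/\alpha$. If $\alpha$ has least real part, the left side has real part $\le0$. So this root has $|\alpha|\le N$, and all roots have real part $\ge-N$.

For any root $\alpha$, put $b_j=\alpha^{j-1}f^{(j)}(\alpha)/f'(\alpha)$. Differentiating (2) gives
$$b_0=0,\qquad b_1=1,\qquad b_{j+2}=(N+\alpha-j)b_{j+1}-(n-j)\alpha b_j.$$
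Thus the $b_j$ are algebraic integers, and $|b_j|\le(O(N^2))^{j-1}$ for $1\le j\le n$. If $\beta=\alpha(1+w)$ is another root, then $1+\sum_{j=2}^nb_jw^{j-1}/j!=0$. Hence $|w|\gg N^{-2}$ and $v_p(w)\le\max_{2\le j\le n} v_p(j!)/(j-1)\le\epsilon_p$. ∎

**Proposition 3.** *If $f$ has a factor $g$ of degree $k$, then $k\lambda^2\gg n$.*

*Proof.* Put
$$\tilde f=\sum_{j=0}^r(-1)^j\binom rj(n+1)_jx^{r-j},\qquad I(x)=\sum_{j\ge0}\frac{x^j}{j!\,(r+1+j)_{n+1}}=\frac1{n!}\int_0^1e^{xt}t^r(1-t)^n\,dt.$$
Comparing coefficients shows that $e^x\tilde f$ and $x^{N+1}I$ solve (2). The Wronskian of either with $f$ is a constant times $x^Ne^x$. The constant is found from the highest term in the first case and the lowest term in the second. At a root $\alpha$ of $f$ we obtain
$$f'(\alpha)\tilde f(\alpha)=-\alpha^N,\qquad \alpha f'(\alpha)I(\alpha)=-e^\alpha.\tag{3}$$
The second identity also holds $p$-adically when $v_p(\alpha)>1/(p-1)$.

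Since $\operatorname{Re}\alpha\ge-N$,
$$n!\,|e^{-\alpha}I(\alpha)|\le\int_0^1e^{Ns}(1-s)^r\,ds\le e^n.$$
Therefore
$$\log|f'(\alpha)|\ge n\log n-O(n+\lambda).\tag{4}$$

Now let $w=v_p(\alpha)$. If $w=0$, the first identity in (3) gives $v_p(f'(\alpha))=0$. If $w>0$, then $p\mid c_n$, so $p\le N$. We claim that in this case
$$v_p(f'(\alpha))\le\frac n{p-1}+O\Big(\frac\lambda{\log p}\Big).\tag{5}$$

Suppose $w\le1/(p-1)$. We have $j!\mid(n+1)_j$, and $v_p(j!)=j/(p-1)+O(\lambda/\log p)$ for $j\le r$. Hence $v_p(\tilde f(\alpha))\ge rw-O(\lambda/\log p)$, and the first identity gives (5).

Suppose $w>1/(p-1)$. Then $w-1/(p-1)\ge N^{-2}$ by (A). The second identity and (B) give
$$v_p(f'(\alpha))\le-v_p(I(\alpha))\le v_p(n!)+\max_{j\ge0}\Big(\frac{\log(N+1+j)}{\log p}-\frac j{N^2}\Big),$$
and (5) follows again.

Consider the nonzero integer $\prod_{g(\alpha)=0}f'(\alpha)$. Its prime divisors divide $g(0)$, and $\log|g(0)|\ll k\lambda$. So there are $O(k\lambda)$ of them, and by Mertens' theorem they satisfy $\sum\frac{\log p}{p-1}\le\log(k\lambda)+O(1)$. Comparing (4) and (5) and dividing by $k$, we get
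$$n\log n\le n\log(k\lambda)+O(n+k\lambda^2).$$
So either $k\lambda^2\ge n$ or $k\lambda\gg n$. ∎

## 4. The roots as functions of $N$

Let $z$ be a variable. In $f$, substitute $r=z^{-2}-n$ and $x=y/z-z^{-2}$, and put $F(y,z)=z^nf(x)$. Our polynomial corresponds to $z_0=N^{-1/2}$. In Sections 4–6, a prime on a function denotes $\partial/\partial y$. Equation (2) becomes
$$(1-zy)F''+yF'-nF=0.\tag{6}$$
Writing $F=\sum b_jy^j$, with $b_n=1$, we have
$$(n-j)b_j=(j+2)(j+1)b_{j+2}-zj(j+1)b_{j+1}.\tag{7}$$
Thus $F$, which a priori lies in $\mathbb Z[y,z^{\pm1}]$, lies in $\mathbb Z[y,z]$ and has total degree $n$. Also $F(-y,-z)=(-1)^nF(y,z)$.

The polynomial $F(y,0)$ is a multiple of the Hermite polynomial $He_n(\sqrt{-1}\,y)$. Its roots $h_1,\dots,h_n$ are distinct, purely imaginary algebraic integers. Define an involution on indices by $h_{\bar\imath}=-h_i$. It has at most one fixed point.

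**Lemma 4.** *On $|z|\le1/(8n)$ the roots of $F$ are holomorphic functions $y_i(z)$ with $y_i(0)=h_i$. They satisfy $|y_i|\le4n$ and $|y_i-y_j|\ge1/(12n)$ for $i\ne j$. Moreover $y_{\bar\imath}(z)=-y_i(-z)$, and $y_{\bar\imath}(z)=\overline{y_i(z)}$ for real $z$.*

*Proof.* On this disc, (7) gives $|b_{n-j}|\le(2n)^j$. So every root $\eta$ has $|\eta|\le4n$ and $|1-z\eta|\ge\frac12$.

Write $F(\eta+w,z)=\sum a_jw^j$. Equation (6) gives $|a_{j+2}|\le(4n+1)|a_{j+1}|+n|a_j|$. Hence $a_1\ne0$ and $|a_j|\le(6n)^{j-1}|a_1|$. This proves the separation, and therefore holomorphy. The last two identities follow from the symmetries of $F$ by comparing values at $z=0$. ∎

**Size conventions.** Given $\Theta\ge2$, the letter $H$ denotes a bound $\exp(\Theta^{O(1)})$ with an absolute exponent, which may change between occurrences. A rational polynomial is *small* if its degree is at most $\Theta^{O(1)}$, and its coefficients and a common denominator are bounded by $H$.

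Smallness is preserved by sums, products and determinants of size $\Theta^{O(1)}$, by a substitution, and by division with remainder by a small monic polynomial. If a small polynomial $P(z)\neq0$ has order $d$ at $0$, then
$$|P(z)|\ge|z|^d/H\qquad\text{for }|z|\le1/H.\tag{8}$$

**A normal form.** We use a formal Liouville transformation. Put
$$W=\frac12\int_0^y\frac{t\,dt}{1-zt},\qquad Q=\frac{y^2+2}{4(1-zy)^2}+\frac n{1-zy},\qquad Q_0=Q|_{z=0}.$$
By (6), $\Psi=e^WF$ solves $\Psi''=Q\Psi$. For a change of variable $\phi$, the function $(\phi')^{-1/2}\Psi(\phi)$ solves the same kind of equation with $Q$ replaced by
$$\phi^*Q=(\phi')^2Q(\phi)-\frac{\phi'''}{2\phi'}+\frac34\Big(\frac{\phi''}{\phi'}\Big)^2.$$
We have $(\phi\circ\psi)^*=\psi^*\phi^*$, and $(y+\epsilon V)^*Q=Q+\epsilon\mathcal L_QV+O(\epsilon^2)$, where
$$\mathcal L_QV=2QV'+Q'V-\tfrac12V'''.$$
The operator $\mathcal L_Q$ kills the product of any two solutions of $\Psi''=Q\Psi$. For $\mathcal D=\mathcal L_{Q_0}$,
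$$\mathcal Dy^d=\tfrac{d+1}2\,y^{d+1}+(2n+1)d\,y^{d-1}-\tfrac12d(d-1)(d-2)y^{d-3}.\tag{9}$$
Give $y^dz^j$ the *weight* $d-j$. Let $U(u)=u+\cdots\in\mathbb Q[[u]]$ be defined by $\sum_{a\ge2}U^a/a=u^2/2$.

**Lemma 5.** *There are series $\phi=y+\sum_{j\ge1}\phi_jz^j$ and $\sigma=-y+\sum_{j\ge1}\sigma_jz^j$ in $\mathbb Q[y][[z]]$, all of whose terms have weight $\le1$, with the following properties.*

(a) *$\phi(-y,-z)=-\phi(y,z)$, and the weight 1 part of $\phi$ is $U(zy)/z$.*

(b) *$y_i(z)=\phi(h_i,z)$ and $y_{\bar\imath}(z)=\sigma(y_i(z),z)$ as power series, and $\sigma^*Q=Q$.*

(c) *The truncations of $\phi$ and $\sigma$ modulo $z^T$ are small if $T$ and $\log n$ are at most $\Theta^{O(1)}$.*

(d) *For a prime $p\ge5$, $\sigma_j$ is $p$-integral for $j<p-2$, but $\sigma_{p-2}$ is not.*

*Proof.* We solve $\phi^*Q=Q_0+E$ for $\phi$ and $E=\sum_{j\ge1}E_jz^j\in\mathbb Q[[z]]$. The coefficient of $z^j$ reads
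$$\mathcal D\phi_j-E_j=R_j,$$
where $R_j$ depends only on the earlier $\phi_i$ and has degree $\le j+2$. By (9) there is a unique solution. It has $\deg\phi_j\le j+1$, and finding it requires division only by $2,\dots,j+2$.

Uniqueness gives the parity in (a). The weight 2 part of the equation says that the weight 1 part $U(zy)/z$ of $\phi$ satisfies $U\,dU/(1-U)=u\,du$. This proves (a).

(b) Put $\tilde F=e^{-y^2/4}(\phi')^{-1/2}\Psi(\phi)$. This is $F(\phi,z)$ times a unit of $\mathbb Q[y][[z]]$, and it satisfies $\tilde F''+y\tilde F'=(n+E)\tilde F$. The operator $\partial^2+y\partial$ on $\mathbb Q[y]$ has an eigenbasis with eigenvalues $0,1,2,\dots$. Expanding in this basis shows that $\tilde F\in\mathbb Q[[z]]\,F(y,0)$. Hence $\phi(h_i,z)=y_i(z)$.

Define $\sigma$ by $\sigma(\phi(y,z),z)=\phi(-y,z)$. The rest of (b) follows, since $Q_0+E$ is even in $y$.

(c) The polynomial $R_j$ is a combination of products of powers of $y$ and derivatives of $\phi_{j_1},\dots,\phi_{j_a}$, where $j_i<j$ and $\sum j_i\le j$. The coefficients lie in $\frac14\mathbb Z$ and have total size at most $H$. Since $\sum j_i^2\le j^2-1$, induction shows for $j<T$ that $\phi_j$ has denominator dividing $(4(T+2)!)^{j^2}$ and coefficients bounded by $H^{j^2}$. The $\sigma_j$ are then given by a linear recursion of length $T$ with small coefficients.

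(d) By construction $\phi_j$, and hence $\sigma_j$, is $p$-integral for $j<p-2$. The weight 1 part of $\sigma$ is $\Sigma(zy)/z$, where $\Sigma(u)=-u+\sum_{j\ge2}s_ju^j$ satisfies
$$\sum_{a\ge2}\Sigma^a/a=\sum_{a\ge2}u^a/a.$$
Comparing coefficients of $u^p$ gives $s_{p-1}+2/p\in\mathbb Z_{(p)}$. Since $s_{p-1}$ is a coefficient of $\sigma_{p-2}$, this proves (d). ∎

**Lemma 6.** *For every $l\ge0$, the matrix $([u^{2b}]U^a)_{0\le a,b\le l}$ is invertible.*

*Proof.* Replacing $U$ by $\tilde U=U(3u)/3$ only rescales rows and columns. The equation $\sum_{a\ge2}3^{a-2}\tilde U^a/a=u^2/2$ shows that $\tilde U$ is 3-integral and that $\tilde U^2-\tilde U^3=u^2$ modulo 3.

Work modulo 3, and put $U_\pm=\tilde U(\pm u)$ and $s=U_++U_-$. Subtracting the equations for $U_\pm$ gives $U_+U_-=s^2-s$. In particular $s=u^2+O(u^4)$.

The sums $P_a=U_+^a+U_-^a$ satisfy $P_{a+1}=sP_a-(s^2-s)P_{a-1}$. So $P_a$ is a polynomial in $s$ of degree exactly $a$, the leading coefficients being $2,1,-1,-2,-1,1$, repeated periodically. Hence $P_0,\dots,P_l$ form a basis of $\mathbb F_3[u^2]/(u^{2l+2})$. ∎

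## 5. Very large $r$

We apply Runge's method to tuples of roots.

**Proposition 7.** *There is an absolute constant $C_1$ with the following property. If $1\le j\le n/2$ and $\lambda>n^{C_1j}$, then for any $j$ disjoint pairs of roots of $f$, some element of $G$ interchanges the two members of each pair.*

*Proof.* Put $d=2j$ and $\Theta=n^d$. We may assume $z_0\le1/(8n)$. Number the roots of $f$ as $X_i(z_0)-N$, where $X_i(z)=y_i(z)/z$.

There are $M\le\Theta$ tuples $\omega=(i_1,\dots,i_d)$ of distinct indices. Call $\omega$ *paired* if $i_{2a}=\overline{i_{2a-1}}$ for all $a$. Complex conjugation acts as $i\mapsto\bar\imath$, so it suffices to show that every $G$-orbit of tuples contains a paired tuple. Suppose that the orbit of $\omega_0$ does not.

Let $T=Mdn$. Consider polynomials $P(Y_1,\dots,Y_d,Z)$ with $\deg_{Y_a}P\le n-a$ and $\deg_ZP<T$. They form a space of dimension $MT$. Put
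$$P_\omega(z)=P(X_{i_1}(z),\dots,X_{i_d}(z),z^{-2}),$$
which has a pole of order at most $2T+dn$ at $0$.

We want $P_\omega=O(z)$ for every unpaired $\omega$. Since $P_{\bar\omega}(z)=P_\omega(-z)$ and $\bar\omega\ne\omega$, the number of independent linear conditions is at most
$$\tfrac12(M-2)(2T+dn+1)<MT.$$
For real $P$, each coefficient $[z^l]P_\omega$ is real for even $l$ and imaginary for odd $l$. So there is a nonzero real solution, and the real solutions form the kernel of the positive semidefinite quadratic form
$$\sum_{\omega\text{ unpaired}}\ \sum_{l\le0}(-1)^l\big([z^l]P_\omega\big)^2.$$
Automorphisms of $\overline{\mathbb Q}$ permute the $h_i$ and commute with $h\mapsto-h$. By Lemma 5(b),(c), this form therefore has rational coefficients, bounded by $H$ together with a common denominator. Cramer's rule gives a solution $P\neq0$ with integer coefficients bounded by $H$.

By Lemma 4 and Schwarz's lemma, $|P_\omega(z_0)|\le Hz_0<1$ for unpaired $\omega$, if $C_1$ is large. So all conjugates of the algebraic integer $P_{\omega_0}(z_0)$ have modulus less than 1. Hence $P_{\omega_0}(z_0)=0$.

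The Galois group of the $X_i$ over $\mathbb Q(z^{-2})$ is $S_n$. Indeed, the specialization $z^{-2}=-1$ gives the classical Laguerre polynomial, whose group is $S_n$ [Sch]. The degree restrictions on $P$ therefore imply that no $P_\omega$ vanishes identically.

Thus $\prod_\omega P_\omega=R(z^{-2})$ for a nonzero $R\in\mathbb Z[Z]$. By Cauchy's estimate on $|z|=1/(8n)$, the coefficients of $R$ are bounded by $H$. But $R(N)=0$, so $N\le H$. This is false if $C_1$ is large. ∎

## 6. Factors of small degree

**Proposition 8.** *There is an absolute constant $C_2$ such that, if $f$ has a factor of degree $k\le n/2$, then $\lambda\le(2k\log n)^{C_2}$.*

*Proof.* Put $\Theta=2k\log n$. Suppose $\lambda>\Theta^{C_2}$ with $C_2$ large, so that $Hz_0<1$ for each bound $H$ below. Let $S$ be the set of indices of the roots of the factor. By Lemma 4, $\bar S=S$.

We first show that the factor is a specialization of a small polynomial in two variables. We then obtain a contradiction modulo an auxiliary prime.

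**Step 1.** *There is a small $\Gamma\in\mathbb Q[y,z]$, monic of degree $k$ in $y$ and of total degree $k$, such that $\Gamma(y,z_0)=\prod_{i\in S}(y-y_i(z_0))$.*

Put
$$w=1/N,\qquad M_b=\sum_{i\in S}h_i^{2b},\qquad T_a=\sum_{i\in S}\big(y_i(z_0)/z_0\big)^a\in\mathbb Z.$$
By Lemma 5(a), $z\phi(y,z)=\Phi(zy,z^2)$ for a power series $\Phi(u,t)$ with $\Phi(u,0)=U(u)$. For $a,b\le k$, let $C_{ab}(t)$ be $[u^{2b}]\Phi^a$, truncated after degree $k$. These polynomials are small.

The odd power sums of the $h_i$ over $S$ vanish. Applying Schwarz's lemma to the Taylor remainder of $\sum_{i\in S}(zy_i(z))^a$ gives
$$w^aT_a=\sum_{b\le l}C_{ab}(w)\,w^bM_b+O(Hw^{l+1})\qquad(0\le a,l\le k).\tag{10}$$

We claim that there is a fixed $H_1=\exp(\Theta^{O(1)})$ with the following property. For each $l\le k$ there are rational polynomials $P_0,\dots,P_l$ of degree $\le l$, with coefficients and a common denominator bounded by $H_1^{l+1}$, such that
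$$|w^bM_b-P_b(w)|\le H_1^{l+1}w^{l+1}\qquad(0\le b\le l).$$
The claim is empty for $l=-1$. Given it for $l-1$, put $P_l=0$ and $\xi_b=w^{-l}(w^bM_b-P_b(w))$. For $a\le l$, (10) becomes
$$\sum_{b\le l}C_{ab}(0)\xi_b=N^{l-a}T_a-w^{-l}\sum_{b\le l}C_{ab}(w)P_b(w)+O(HH_1^lw).$$
On the right, move the positive powers of $w$ into the error term. What remains are rational numbers with a common denominator at most $HH_1^l$.

By Lemma 6 and Cramer's rule, $\xi_b=\tilde\xi_b+O(HH_1^lw)$ for rationals $\tilde\xi_b$ whose sizes and common denominator are at most $HH_1^l$. Replace $P_b(t)$ by $P_b(t)+\tilde\xi_bt^l$. The bounds $H$ here do not depend on $l$ or $H_1$, so the claim follows.

Insert the case $l=k$ into (10). For $a\le k$ we get $T_a=R_a(N)+O(Hw)$ with $R_a$ a small polynomial. Since $T_a$ is an integer, $T_a=R_a(N)$. Since $|T_a|\le HN^{a/2}$, we have $\deg R_a\le a/2$.

Thus $\sum_{i\in S}y_i(z_0)^a$ is the value at $z_0$ of the small polynomial $z^aR_a(z^{-2})$, of degree $\le a$. Newton's identities now give $\Gamma$.

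**Step 2. The auxiliary prime.** By Lemma 4, the discriminant of $\Gamma(y,z_0)$ has modulus at least $1/H$. It differs from that of $\Gamma(y,0)$ by $O(Hz_0)$, so the latter is nonzero.

By Chebyshev's estimate, there is a prime $5\le p\le\Theta^{O(1)}$ such that $\Gamma$ is $p$-integral, $\Gamma(y,0)$ is separable modulo $p$, and
$$p\nmid\prod_{-k\le i\le k+1}(n+i)\prod_{|i|\le4k}(2kn+i).\tag{11}$$
Put $J=p-2$. We claim that
$$\Gamma(\sigma,z)\equiv0\pmod{\Gamma,\ z^{2J}}.\tag{12}$$
Let $\tilde\sigma$ be the truncation of $\sigma$ modulo $z^{2J}$. Let $R(y,z)$ be the remainder of $\Gamma(\tilde\sigma,z)$ on division by $\Gamma$; it is small. By Lemma 5(b) and Schwarz's lemma,
$$\tilde\sigma(y_i(z_0),z_0)=y_{\bar\imath}(z_0)+O(Hz_0^{2J}).$$
So $R(y_i(z_0),z_0)=O(Hz_0^{2J})$ for $i\in S$. By Lagrange interpolation and Lemma 4, the coefficients of $R(y,z_0)$ obey the same bound. Now (8) shows that $z^{2J}\mid R$, which proves (12).

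**Step 3. Two solutions modulo $p$.** Let $\nu$ be the least nonnegative residue of $n$ modulo $p$, and put $\mu=p-1-\nu$. By (11), $\nu,\mu>k$. Over $\mathbb F_p$, with $x=y/z-z^{-2}$ and $\rho=z^{-2}-\nu$, define
$$A=z^\nu\sum_{j=0}^\nu\binom\nu j(\rho+1)_jx^{\nu-j},\qquad B=z^\mu\sum_{j=0}^\mu\binom\mu j(\rho-j+1)_jx^{\mu-j}.$$
Both are irreducible over $\overline{\mathbb F}_p(z)$, by Eisenstein's criterion at a zero of $\rho+1$ and of $\rho$, respectively.

The polynomial $A$ satisfies (6). Comparing coefficients gives $xB_{xx}+(x+z^{-2}+2)B_x-\mu B=0$, that is,
$$(1-zy)B''-(y+2z)B'-(n+1)B=0.$$
As with (7), these equations show that $A,B\in\mathbb F_p[y,z]$, with total degrees $\nu,\mu$. They are monic in $y$. Since $\nu,\mu<p$, the equations also show that $A(y,0)$ and $B(y,0)$ have simple roots.

Regard $e^W$ as a symbol with logarithmic derivative $y/(2-2zy)$. The two equations say that $e^WA$ and $e^{-W}(1-zy)B$ solve $\Psi''=Q\Psi$. Hence
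$$\Pi=(1-zy)AB\quad\text{satisfies}\quad\mathcal L_Q\Pi=0.$$
The Wronskian of the two solutions is
$$(1-zy)(A'B-AB')+(y+z)AB=y^p-z^J.\tag{13}$$
To see this, note that the left side is monic of degree $p$ in $y$ and has zero derivative. Its value at $y=1/z$, where $x=0$, is $z^p\prod_{i=1-\mu}^{\nu+1}(\rho+i)=z^{-p}-z^{p-2}$.

**Step 4.** *$\Pi=0$ in $\mathbb F_p[y,z]/(\Gamma,z^J)$.*

Let $\tau$ be the truncation of $\sigma$ modulo $z^J$. It is $p$-integral by Lemma 5(d), and $\tau'$ is a unit. Write
$$\sigma\equiv\tau+z^J\tau'V\equiv\tau\circ(y+z^JV)\pmod{z^{2J}},\qquad V\in\mathbb Q[y,z]/(z^J).$$
By the weight bound, $\deg_yV\le2J=2p-4$. From $\sigma^*Q=Q$ we get
$$Q\equiv\tau^*Q+z^J\mathcal L_QV\pmod{z^{2J}}.$$
So $\mathcal L_QV$ is $p$-integral modulo $z^J$.

Consider $\mathcal D$ acting on polynomials of degree $\le2p-4$ with coefficients in $\mathbb Q/\mathbb Z_{(p)}$. By (9), a nonzero element of its kernel has degree $p-1$ and leading coefficient killed by $p$. So the kernel consists exactly of the $p$ multiples of $\Pi(y,0)/p$.

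Applying this to successive powers of $z$ gives $V\equiv c(z)\Pi/p$ modulo $p$-integral terms, for some $c\in\mathbb F_p[z]$. By Lemma 5(d), $c(0)\ne0$.

The ring $\mathbb Z_{(p)}[y,z]/(\Gamma)$ is free over $\mathbb Z_{(p)}[z]$, and (12) reads
$$\Gamma(\tau,z)+z^J\,\Gamma'(\tau,z)\,\tau'V\equiv0\pmod{\Gamma,\ z^{2J}}.$$
Multiplying by $p$ and reducing gives $\Gamma'(\tau,z)\,\tau'c\,\Pi=0$ in $\mathbb F_p[y,z]/(\Gamma,z^J)$. By (12), $\Gamma(-y,0)=\pm\Gamma(y,0)$. Separability then shows that $\Gamma'(\tau,z)$ is a unit in this ring. So are $\tau'$ and $c$, and Step 4 follows.

**Step 5. Counting intersections.** By Hensel's lemma, $\Gamma=\prod_{i=1}^k(y-\eta_i)$ with $\eta_i\in\overline{\mathbb F}_p[[z]]$. Let $a_i$ and $b_i$ be the orders in $z$ of $A(\eta_i,z)$ and $B(\eta_i,z)$. Step 4 gives $a_i+b_i\ge J$.

If $\eta_i(0)\ne0$, then (13) shows that $a_i=0$ or $b_i=0$.

If $\eta_i(0)=0$, then (13) gives $A'B\equiv AB'\pmod{z^J}$ at $y=\eta_i$. Suppose $a_i\ge b_i$, so that $a_i\ge J/2$. Then $A'(\eta_i,z)$ is a unit, and so $b_i\ge J/2$ too. The case $b_i\ge a_i$ is symmetric.

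Hence there is $\kappa\in\frac12\mathbb Z\cap[0,k]$ with $\sum a_i\ge\kappa J$ and $\sum b_i\ge(k-\kappa)J$.

The resultants of $\Gamma$ with $A$ and with $B$ are nonzero, because $A$ and $B$ are irreducible of degree $>k$. Their degrees in $z$ are at most $k\nu$ and $k\mu$. Thus
$$\kappa J\le k\nu,\qquad(k-\kappa)J\le k\mu=k(J+1-\nu).$$
So $0\le k\nu-\kappa(p-2)\le k$, which gives $|2k\nu-2\kappa p|\le4k$. This contradicts (11). ∎

Propositions 3 and 8 together give $n\ll k(2k\log n)^{2C_2}$ for a factor of degree $k\le n/2$. We deduce:

**Corollary 9.** *There is an absolute $\theta\in(0,\frac1{10}]$ such that, for all large $n$ and all $r\geq0$, every factor of $f$ has degree at least $n^{5\theta}$.*

Fix this $\theta$ and put $K=100/\theta$. In Sections 7–9, $n$ is large.

## 7. The range $\lambda\le K\log n$

**Proposition 10.** *In this range $G\supseteq A_n$.*

*Proof.* We count the integers $a\in(n/2,n]$ such that $a^2$ divides an integer $a^2b\in(N-n,N]$.

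If $N\le n^{5/2}$, then $b\le4\sqrt n$ and $b$ determines $a$. So there are $O(\sqrt n)$ such $a$. If $n^{5/2}<N\le n^K$, note that $\{N/a^2\}<4/n$. By (E), there are $O(n^{1-\epsilon})$ such $a$, for some absolute $\epsilon>0$.

By (D), there is therefore a prime $p\in(n-n/\log^3n,\ n-2)$ whose square divides none of $r+1,\dots,r+n$. Let $0\le t<p$ satisfy $p\mid r+t+1$. Then:

* $v_p\binom nj$ is 1 for $n-p<j<p$, and is 0 otherwise;
* $v_p((r+1)_j)$ is 0, 1 or 2 according as $j\le t$, $t<j\le t+p$ or $j>t+p$.

With $u=\min(t,n-p)$, the Newton polygon thus has an edge from $(u,0)$ to $(u+p,1)$. By (A), $p$ divides $|G|$ and $f$ has an irreducible factor of degree $\ge p$. The cofactor has degree less than $n/\log^3n$, so it is constant by Proposition 3. Now apply (C1). ∎

## 8. The range $K\log n\le\lambda\le n^{1-\theta}$

Let $\mathcal P$ be the set of primes $p>n$ dividing $c_n=\prod_{m=1}^n(N-m+1)$. Each $p\in\mathcal P$ divides exactly one term $N-m_p+1$, say to the exact power $e_p$.

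By (A), there is a set $Z_p$ of $m_p$ roots with valuation $e_p/m_p$, and the other roots are units. By Lemma 2 the unit roots have distinct reductions, so inertia at $p$ fixes each of them.

**Lemma 11.** *For any set $S$ of $k\ge1$ roots,*
$$\sum_{p\in\mathcal P}\frac{e_p\log p}{m_p}\cdot\frac1{|G|}\sum_{\tau\in G}\Big(\frac{|\tau S\cap Z_p|}k-\frac{m_p}n\Big)^2\ll\frac\lambda k.$$

*Proof.* Put $\mu_\alpha=\mathbf 1_S(\alpha)/k-1/n$, so that $\sum\mu_\alpha=0$ and $\sum\mu_\alpha^2\le1/k$. Define
$$E_\infty(S)=\sum_{\alpha\ne\beta}\mu_\alpha\mu_\beta\log|\alpha-\beta|+\sum_\alpha\mu_\alpha^2\log|\alpha|.$$
Define $E_p(S)$ in the same way, with $v_p$ in place of $\log|\cdot|$. After multiplication by $(kn)^2$, these are $\log|\Xi|$ and $v_p(\Xi)$ for a single nonzero $\Xi$ in the splitting field. Taking its norm gives
$$\sum_{\tau\in G}E_\infty(\tau S)=\sum_p\log p\sum_{\tau\in G}E_p(\tau S).\tag{14}$$

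*The infinite place.* By Lemma 2, there are disjoint discs of a common radius $\delta\asymp N^{-2}$ about the roots. Spread the mass $\mu_\alpha$ uniformly on the circle about $\alpha$. The resulting signed measure has total mass zero, so it has nonnegative logarithmic energy [ST, Lemma I.1.8]. That is,
$$\sum_{\alpha\ne\beta}\mu_\alpha\mu_\beta\log|\alpha-\beta|+\log\delta\sum_\alpha\mu_\alpha^2\le0.$$
Hence $E_\infty(S)\le O(\lambda/k)$.

*Primes $p\le n$.* Put $D_{\alpha\beta}=v_p(\alpha-\beta)$ for $\alpha\ne\beta$, and $D_{\alpha\alpha}=v_p(\alpha)+\epsilon_p$. By Lemma 2, for each $t>0$ the relation $D_{\alpha\beta}\ge t$ is an equivalence relation on a subset of the roots. Its indicator matrix is therefore positive semidefinite. Integrating over $t$ shows that $D$ is positive semidefinite, so $E_p(S)\ge-\epsilon_p/k$. Thus
$$\sum_{p\le n}E_p(S)\log p\ge-O(\lambda/k).$$

*Primes $p>n$.* Lemma 2 gives $v_p(\alpha-\beta)=\min(v_p(\alpha),v_p(\beta))$. So $E_p(S)=0$ for $p\notin\mathcal P$, and $E_p(S)=\frac{e_p}{m_p}\big(\sum_{\alpha\in Z_p}\mu_\alpha\big)^2$ for $p\in\mathcal P$.

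Insert these estimates, for each $\tau S$, into (14). ∎

**Proposition 12.** *In this range $G\supseteq A_n$.*

*Proof.* For an integer $d_0\ge2$, let $\mathcal M(d_0)$ be the set of integers $m=dq\in[n/3,2n/3]$ with $q>n^{1-\theta}$ prime and $d_0\nmid d$. By the prime number theorem, uniformly in $d_0$,
$$|\mathcal M(d_0)|\ge\sum_{d<n^\theta/3,\ d_0\nmid d}\frac n{4d\log n}\ge\frac{\theta n}{10}.$$
By (B), the $n$-smooth part of $c_n$ has logarithm at most $n\log n+\pi(n)\lambda\le(\theta/100+o(1))n\lambda$. Hence
$$\sum_{p\in\mathcal P,\ m_p\in\mathcal M(d_0)}e_p\log p\ge\frac{\theta n\lambda}{20}.\tag{15}$$
For a prime $p$ in this sum, write $m_p=dq$. Then $e_p\le\lambda<q$. By (A), $q$ divides the size of every inertia orbit in $Z_p$.

Suppose that $G$ is intransitive or imprimitive. Let $S$ be, respectively, an orbit or a nontrivial block, of size $k\le n/2$. For $\tau\in G$ put $a=|\tau S\cap Z_p|$. If $a\ne k$, then $\tau S$ contains a root fixed by inertia, so $\tau S$ is stable under inertia. Thus
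$$a=k\quad\text{or}\quad q\mid a.\tag{16}$$

At most one positive fraction with denominator $\le n^\theta$ lies at distance less than $\frac12n^{-2\theta}$ from $k/n$. If there is one, let $d_0\ge2$ be its reduced denominator. Otherwise let $d_0=2$.

Take $p$ as in (15). If $a\in\{0,k\}$, then $|a/k-m_p/n|\ge\frac13$. Otherwise $a=iq$ with $i\ge1$, and since $d_0\nmid d$,
$$\Big|\frac ak-\frac{m_p}n\Big|=\frac{m_p}k\Big|\frac id-\frac kn\Big|\ge\frac13n^{-2\theta}.$$
Lemma 11 and (15) now give $k\ll n^{4\theta}$. By Corollary 9, $S$ is not an orbit.

So $S$ is a block. Apply (15) again, now with $d_0=k$, and take any $p$ in the sum. Since $k<q$, (16) shows that $Z_p$ is a union of blocks. Then $k\mid dq$, so $k\mid d$, a contradiction.

Thus $G$ is primitive. Each value of $m_p$ contributes at most $\lambda$ to (15), so $\gg n$ values occur. Each $q$ divides at most $n^\theta$ of them. Hence $|G|$ has $\gg n^{1-\theta}$ distinct prime factors, and (C2) applies. ∎

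## 9. The range $n^{1-\theta}\le\lambda\le n^{6C_1}$

In this range, failure of the theorem would make many of $r+1,\dots,r+n$ nearly perfect powers. The *$k$-rough part* of an integer is its largest divisor free of primes $\le k$.

**Lemma 13.** *For each $c>0$ there is $\delta>0$ with the following property. If $n$ is large and $n^c\le k\le n/2$, then at least $\delta k\log(n/k)/\log n$ integers $m\in(n-k,n]$ have $k$-rough part at least $n^{1+\delta}/k$.*

*Proof.* First suppose $k\ge n^{2/3}$. Take $m=dq$, where $d\le(n/k)^{1/10}\le n^{1/30}$ and $q$ is a prime in $((n-k)/d,n/d]$. Then $q>k$ and $q\ge\frac12n^{29/30}$. By (D), the number of these $m$ is
$$\gg\sum_d\frac k{d\log n}\gg\frac{k\log(n/k)}{\log n}.$$

Now suppose $k<n^{2/3}$. Constants may depend on $c$. Let $s(m)$ be the $k$-smooth part of $m$. By (B),
$$\sum_{n-k<m\le n}\log s(m)\le k\log k+O(k).\tag{17}$$
We show that $s(m)$ is often much larger than $k$, so that it must also often be much smaller.

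Let $0<\eta\le1/100$. Count the triples $(m,p_1,p_2)$ with $p_1p_2\mid m$, where $p_1\in(k^{3/4},k^{3/4+\eta}]$ and $p_2\in(k^{1/4+\eta},k^{1/4+2\eta}]$ are primes. The count is
$$\sum_{p_1,p_2}\Big(\frac k{p_1p_2}-\Big\{\frac n{p_1p_2}\Big\}+\Big\{\frac{n-k}{p_1p_2}\Big\}\Big).\tag{18}$$
The first terms sum to $\gg_\eta k$.

For the other terms, split into dyadic ranges $p_1\sim A$ and $p_2\sim B$. Let $X=\ell n$ or $X=\ell(n-k)$, with $1\le\ell\le k$. By Cauchy–Schwarz,
$$\Big|\sum_{p_1,p_2}\mathbf e\Big(\frac X{p_1p_2}\Big)\Big|^2\ll A\sum_{p_2,p_3\sim B}\Big|\sum_{a\sim A}\mathbf e\Big(\frac Ya\Big)\Big|,\qquad Y=\frac X{p_2}-\frac X{p_3}.$$
For $p_2\ne p_3$ we have $n^2\ge|Y|/A\gg n/(AB^2)\ge n^{1/10}$. So (E) bounds the right side by $O(A^2B+A^{2-\epsilon'}B^2)$. This is $O((ABk^{-\epsilon})^2)$, where $\epsilon>0$ depends only on $c$.

By the second part of (E), the fractional parts contribute $O(k^{1+3\eta-\epsilon}\log^3k)$ to (18). Fix $\eta\le\epsilon/4$. Then there are $\gg k$ triples, and each $m$ occurs in $O(1)$ of them. So a proportion at least $\beta=\beta(c)>0$ of the $m$ have $s(m)\ge k^{1+\eta}$.

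Put $\epsilon_1=\beta\eta/3$, and let $\gamma$ be the proportion of $m$ with $s(m)\le k^{1-\epsilon_1}$. Then (17) gives
$$1+\beta\eta-\gamma-\epsilon_1\le1+o(1).$$
So $\gamma\ge\epsilon_1$ for large $n$. These $m$ have $k$-rough part at least $\frac12nk^{\epsilon_1-1}$, which suffices. ∎

**Lemma 14.** *Fix $\delta\in(0,1)$ and $C\ge1$, and let $n$ be large in terms of them. Suppose*
$$n^\delta\le k\le n/2,\qquad n^{1+\delta}/k\le\lambda\le n^C.$$
*Let $\mathcal T\subset\{0,\dots,k-1\}$ satisfy $|\mathcal T|\ge\delta k\log(n/k)/\log n$. For each $t\in\mathcal T$, let $q_t\ge n^{1+\delta}/k$ be an integer. Then there are $t\in\mathcal T$ and a prime $p$ such that $q_t\nmid v_p(c_n)$ and the Newton polygon at $p$ has an edge from $(t,0)$ to $(n,v_p(c_n))$.*

*Proof.* Suppose not. Constants may depend on $\delta$ and $C$. Put $N_t=r+t+1$.

*Bad primes.* Call $p$ *bad* if it divides $n(n-1)\cdots(n-2k+1)$, and *good* otherwise. The number of bad primes is at most
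$$\pi(2k)+\frac{\log\binom n{2k}}{\log 2k}\ll|\mathcal T|.$$
Assign each bad prime to one $t\in\mathcal T$ for which $v_p(N_t)$ is largest. By (B), the product of all the unassigned bad prime powers in the $N_t$ is at most $k!$.

*Good primes.* For good $p$, the least nonnegative residue $d_p$ of $n$ modulo $p$ is at least $2k$. So $p>2k$, and $p$ divides at most one $N_t$. Suppose $v_p(N_t)=e\ge1$. We claim that one of the following holds:

(i) $p\le n$ and $e\log p\ll(n\log n)/d_p$;

(ii) $q_t$ divides $e+v_p((n-t-1)!)$.

If $p^e\le n$, then (i) holds. Otherwise $v_p(r+j+1)=v_p(j-t)$ for $0\le j<n$, $j\ne t$. Hence $v_p(c_j)=0$ for $j\le t$, and
$$v_p(c_j)=e+v_p\binom nj+v_p((j-t-1)!)\qquad(j>t).$$
So $(t,0)$ is a vertex of the Newton polygon. Let $j$ be the abscissa of the next vertex. If $j=n$, our supposition gives (ii).

If $j<n$, then $v_p(c_{j+1})>v_p(c_j)$, so $p\mid(n-j)(j-t)$ by (1). This forces $p\le n$ and $n-j\ge d_p-t\ge d_p/2$. By convexity,
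$$\frac{v_p(c_j)}{j-t}\le\frac{v_p(c_n)-v_p(c_j)}{n-j}.$$
Using $v_p(i!)=i/(p-1)+O(\log_pn)$ for $i\le n$, we obtain
$$\frac{e-O(\log_pn)}{j-t}\le\frac{O(\log_pn)}{n-j}.$$
This gives (i), and the claim is proved.

*Near-powers.* Each $d\geq1$ equals $d_p$ for $O(\log n)$ primes $p\le n$, since such primes divide $n-d$. So $\sum1/d_p\ll\log^2n$, the sum being over good $p\le n$. The prime powers of type (i) therefore have total logarithm $O(n\log^3n)$. The corrections $p^{v_p((n-t-1)!)}$ in (ii) have product at most $n!$. Consequently
$$N_t=A_tB_tY_t^{q_t},\qquad \sum_{t\in\mathcal T}\operatorname{ht}A_t\ll n\log^3n,$$
where $A_t$ is a positive rational, $Y_t$ is a positive integer, and $B_t$ is composed of the bad primes assigned to $t$.

For at least half of the $t\in\mathcal T$, the number $B_t$ has $O(1)$ distinct prime factors and $\operatorname{ht}A_t\ll(n/k)\log^4n$. For these $t$ we have $\operatorname{ht}A_t\le\lambda$, and so $\max(3,\operatorname{ht}Y_t)\ll\lambda k/n^{1+\delta}$. Let $\mathcal G_t$ consist of $A_t$, $Y_t$ and the primes dividing $B_t$. Then
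$$\prod_{\gamma\in\mathcal G_t}\max(3,\operatorname{ht}\gamma)\ll\lambda n^{-\delta}(\log n)^{O(1)},$$
which is at most $\lambda n^{-\delta/2}$ for large $n$.

*Linear forms.* Put $s=\lceil4C/\delta\rceil$, and choose $s+1$ such indices $t_0,\dots,t_s$.

The $N_{t_i}$ are multiplicatively independent. Indeed, in a nontrivial relation, the number whose exponent has largest modulus would divide the product of the others. Their pairwise gcds are at most $n$, so that number would be at most $n^s$. This contradicts $\lambda\ge n^\delta$.

Take a maximal multiplicatively independent subset $\gamma_1,\dots,\gamma_l$ of $\bigcup_i\mathcal G_{t_i}$. Then $l=O(1)$. The $s$ numbers $\log(N_{t_i}/N_{t_0})$ are rational linear forms in the $\log\gamma_j$, of rank $s$, and each is $O(n/N)$.

All prime exponents of the numbers involved are $O(\lambda)$. By Cramer's rule, we may take $B=n^{O(1)}$ in (F). Also $\Omega\le(\lambda n^{-\delta/2})^{s+1}$. Thus (F) gives
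$$\lambda\ll\lambda^{1+1/s}n^{-\delta/2}\log^2n\le\lambda n^{-\delta/4}\log^2n.$$
This is false for large $n$. ∎

**Proposition 15.** *In this range $G\supseteq A_n$.*

*Proof.* Suppose that $f$ has a factor $g$ of degree $k\le n/2$. By Corollary 9, $k\ge n^{5\theta}$, so $k\lambda\ge n^{1+4\theta}$. Let $q_t$ be the $k$-rough part of $n-t$.

Apply Lemmas 13 and 14 with a small absolute $\delta$. They give $t<k$ and a prime $p$ such that $n-t$ roots of $f$ have valuation $v_p(c_n)/(n-t)$, and $q_t\nmid v_p(c_n)$. The denominator of this valuation therefore has a prime factor exceeding $k$. Since $t<k$, one of these roots is a root of $g$. This contradicts (A), so $f$ is irreducible.

Now apply Lemma 14 with $k=\lfloor n/2\rfloor$ and $\delta=\frac12$. Take $\mathcal T$ to be the set of $t$ for which $q_t=n-t$ is a prime in $(2n/3,n-2)$. We obtain a root whose valuation has denominator $q_t$. By (A) and (C1), $G\supseteq A_n$. ∎

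## 10. Proof of Theorem 1

Suppose $n\ge18$ and $\lambda>n^{6C_1}$. By Proposition 7 with $j=6$, any two disjoint ordered 6-tuples of distinct roots lie in the same $G$-orbit. Any two 6-tuples are both disjoint from some third one. So $G$ is 6-transitive, and $G\supseteq A_n$ by (C3).

Together with Propositions 10, 12 and 15, this gives an effective $n_0$ such that $G\supseteq A_n$ for all $n\ge n_0$ and all $r\ge0$.

For $5\le n<n_0$, apply Proposition 7 with $j=\lfloor n/2\rfloor$. If $\lambda>n_0^{C_1n_0}$, then $G$ contains every product of $\lfloor n/2\rfloor$ disjoint transpositions. These generate a nontrivial normal subgroup of $S_n$, so again $G\supseteq A_n$.

In all these cases $G$ is transitive, so $f$ is irreducible. The cases $n\le4$ are Theorem 6.3 of [Ha] (arXiv numbering). ∎
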